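# Linear growth of the least entropy in the Johnson filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a pseudo-Anosov mapping class in the $k$-th term of the Johnson filtration of a closed surface has entropy greater than $k/127$, in every genus. The previous lower bound was logarithmic in $k$. We also construct examples of entropy $O(k)$ whenever $k\le 2g-2$, so the best genus-independent lower bound grows exactly linearly.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. Let $\pi=\pi_1(\Sigma)$, with lower central series $\gamma_1=\pi$, $\gamma_{m+1}=[\pi,\gamma_m]$. The Johnson filtration is
$$\mathcal N_k=\ker\big(\operatorname{Mod}(\Sigma)\to\operatorname{Out}(\pi/\gamma_{k+1})\big).$$
Let $L(k,g)$ be the least value of $\log\lambda(f)$ over pseudo-Anosov $f\in\mathcal N_k$, where $\lambda(f)$ is the dilatation. A *curve* is an essential simple closed curve, and isotopy ignores orientations.

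**Previous results.** Farb, Leininger and Margalit [FLM] proved that $L(k,g)>0.197$ and that $L(k,g)\to\infty$ as $k\to\infty$, uniformly in $g$. They asked for the value of $\inf_gL(k,g)$. The best previous lower bound I know of is due to Malestein and Putman [MP]:
$$L(k,g)>c\log\frac{k+3}{2}-\log2,\qquad c=\frac{\log(28/25)}{\log4}\approx0.082 .$$
They derive it from the bound $i(\alpha,\beta)\ge((m+2)/2)^c$ for non-isotopic curves that are conjugate in $\pi/\gamma_m$, $m\ge3$.

For upper bounds, a construction of [FLM] turns a nontrivial word of length $\ell$ in $\gamma_k(F_2)$ into a pseudo-Anosov element of $\mathcal N_k$ of entropy $O(\ell)$; see [MP, §1]. The words of Elkasapy [E], which improve on those of Elkasapy and Thom [ET], then give $L(k,g)=O(k^{1.441})$.

**New results.** We replace the logarithmic lower bound by a linear one, and show that this order of growth is optimal.

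**Theorem A.** *For all $g\ge2$ and $k\ge1$,*
$$L(k,g)>\Big\lfloor\frac{k-3}{23}\Big\rfloor\log\frac32\qquad\text{and}\qquad L(k,g)>\frac{k}{127}.$$

**Theorem B.** *If $1\le k\le2g-2$, then $L(k,g)<13k+22$. Consequently, for every $k\ge1$,*
$$\frac{k}{127}\le\inf_{g\ge2}L(k,g)\le\limsup_{g\to\infty}L(k,g)\le35k .$$

Theorem A follows from an exponential bound on intersection numbers.

**Theorem C.** *Let $m\ge4$. If two non-isotopic curves $\alpha,\beta$, suitably oriented, are conjugate in $\pi/\gamma_m$, then*
$$i(\alpha,\beta)\ge2\,(3/2)^{\lfloor(m-4)/23\rfloor}.$$
*If $m\le2g-1$, there is such a pair with $i(\alpha,\beta)\le16\cdot24^{2m}$.*

The constants are not optimized. For fixed $g$ and $k\to\infty$, a gap remains between the lower bound of order $k$ and the upper bound $O(k^{1.441})$.

**Method.** The proof in [MP] uses towers of double covers. We use twisted homology instead, in the spirit of Fox calculus [Fo]. The hypothesis of Theorem C gives a linear relation among the points of $\alpha\cap\beta$, modulo a high power of the augmentation ideal. We transfer this relation to another curve or arc that meets $\beta$ at most two thirds as often. This resembles Rauzy induction [Ra].

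The difficult case is a long spiral, which we unwind in one step, as in [AHT]. Doing so can cost many powers of the augmentation ideal. However, the coefficients of the relation are values of a polynomial function, and the degree of that polynomial falls in proportion to the cost. So each reduction costs a bounded amount on average.

## 2. Algebraic preliminaries

In §§2–5 we fix an oriented curve $\beta$ through the base point and regard it as an element of $\pi$. We slide the base point along $\beta$ when convenient. Let $\Lambda=\mathbb Q\pi$, with augmentation $\operatorname{aug}$ and augmentation ideal $I$. Define right $\Lambda$-modules
$$V=\Lambda/(\beta-1)\Lambda,\qquad V^k=VI^k,\qquad V_k=V/V^k .$$
The augmentation descends to $V$, with kernel $V^1$.

For $Y\subset\Sigma$, the homology $H_*(Y;V_k)$ is that of $V_k\otimes_\Lambda C_*(\widetilde Y)$, where $\widetilde Y$ is the preimage of $Y$ in the universal cover. A point $x$ or a subarc $b$ of $\beta$ defines a chain $\hat x$ or $\hat b$: lift it into the lift of $\beta$ through the base point, and tensor with $1$. If $x$ is a crossing of $\beta$ with a cooriented arc or curve, $\epsilon_x=\pm1$ denotes its sign.

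By theorems of Labute [La] and Quillen [Q], the graded algebra $\bigoplus I^j/I^{j+1}$ is the enveloping algebra $U$ of the graded Lie algebra
$$\mathfrak g=\operatorname{Lie}_{\mathbb Q}(X_1,Y_1,\dots,X_g,Y_g)/(\omega),\qquad\omega=\sum_i[X_i,Y_i].$$
In particular it is a domain.

For a curve $u$, the leading term $\bar u$ of $u-1$ is a nonzero element of $\mathfrak g$. If $u$ is nonseparating, $\bar u$ is its homology class, of degree $1$. If $u$ is separating, then $\bar u=\pm\sum_{i\le h}[X_i,Y_i]$ in a suitable basis, with $0<h<g$, and it has degree $2$. Since $U$ is a domain, $\bigoplus V^j/V^{j+1}=U/\bar\beta U$.

**Lemma 2.1.** *Let $A,B\in\mathfrak g$ be nonzero and homogeneous. Right multiplication by $A$ on $U/BU$ is injective in positive degrees. It is also injective in degree $0$, unless $A\in\mathbb QB$.*

*Proof.* We first show that commuting homogeneous elements of $\mathfrak g$ are proportional. Any two homogeneous elements lie in $\mathfrak h=H\oplus\mathfrak g_{\ge2}$ for some hyperplane $H\subset\mathfrak g_1$. Choose the symplectic basis so that $H$ is spanned by the basis elements other than $X_1$. By Lazard elimination [Re], $\mathfrak h$ has generators $(\operatorname{ad}X_1)^jZ$, for $j\ge0$ and basis elements $Z\ne X_1$, and relations $(\operatorname{ad}X_1)^j\omega$. These relations simply eliminate the generators $(\operatorname{ad}X_1)^{j+1}Y_1$. So $\mathfrak h$ is free, and commuting elements of a free Lie algebra are proportional.

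Put $\mathfrak v=\mathfrak g/\mathbb QB$. The Poincaré–Birkhoff–Witt filtration of $U/BU$ has associated graded space $\operatorname{Sym}(\mathfrak v)$. If $A\notin\mathbb QB$, our map induces multiplication by a nonzero element of $\mathfrak v$, so it is injective.

If $A=B$, our map is $x\mapsto xB-Bx$. It induces the derivation $-\operatorname{ad}B$ of $\operatorname{Sym}(\mathfrak v)$. By the first paragraph, $t=\operatorname{ad}B$ is injective on $\mathfrak v$, so the graded $\mathbb Q[t]$-module $\mathfrak v$ is free. For $r\ge1$, it follows that $t_1+\dots+t_r$ is injective on the free $\mathbb Q[t_1,\dots,t_r]$-module $\mathfrak v^{\otimes r}$, and hence on $\operatorname{Sym}^r(\mathfrak v)$. So the kernel of our map consists of scalars. ∎

Call a curve $u$ **$k$-resonant** if $y(u-1)\in V^k$ for some $y\in V$ with $\operatorname{aug}(y)\ne0$. This does not depend on the orientation of $u$ or on its representative in $\pi$.

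**Lemma 2.2.** *Let $u$ be a curve, let $k\ge2$, and suppose $y(u-1)\in V^k$. If $\operatorname{aug}(y)=0$, and in particular if $u$ is not $k$-resonant, then $y\in V^{k-2}$.*

*Proof.* Otherwise $y\in V^j\setminus V^{j+1}$ with $1\le j\le k-3$. Since $\deg\bar u\le2$, Lemma 2.1 gives $y(u-1)\notin V^{j+3}$, a contradiction. ∎

**Lemma 2.3.** *Let $k\ge3$, and let $u$ be a $k$-resonant curve that is transverse to $\beta$ and not isotopic to it. Then $i(u,\beta)>0$, and $\sum_{x\in u\cap\beta}\epsilon_x\hat x=0$ in $H_0(u;V_{k-1})$.*

*Proof.* There are $y,y'\in\Lambda$ and $w\in I^k$ with $\operatorname{aug}(y)=1$ and
$$y(u-1)=(\beta-1)y'+w.\tag{1}$$
So $\bar u$ vanishes in $U/\bar\beta U$, and Lemma 2.1 gives $\bar u\in\mathbb Q\bar\beta$. Hence $u$ and $\beta$ are both separating or both nonseparating. Comparing leading terms in (1) gives $\operatorname{aug}(y')\ne0$.

Suppose $i(u,\beta)=0$. Make the curves disjoint, cut along $\beta$, and cap off with two discs. Let $\Sigma'$ be the component containing $u$. Then $u$ is essential in $\Sigma'$: a disc bounded by $u$ would have to contain both caps, which would make $u$ separating and $\beta$ nonseparating. The group $\pi_1\Sigma'$ is a free factor of $\pi/\langle\!\langle\beta\rangle\!\rangle$. Project (1) to $\mathbb Q\pi_1\Sigma'$. Since $y$ is invertible modulo every power of the augmentation ideal, $u-1$ lies in the cube of that ideal. This is impossible for an essential simple curve on a closed surface.

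For the second statement, put the base point on a parallel copy of $u$. Let $M=H_0(\widetilde u;\mathbb Q)$. For $h\in\pi$, let $D(h)\in M$ be the signed sum of the lifts of $u$ crossed by the lifted path $h$. Extended linearly, $D$ satisfies
$$D(pq)=\operatorname{aug}(q)D(p)+pD(q),\qquad D(u)=0,\qquad D(I^k)\subset I^{k-1}M.$$
Applying $D$ to (1) gives $D(\beta)\in(\beta-1)M+I^{k-1}M$, which is the assertion. ∎

## 3. Transversals

A **transversal** is a cooriented embedded circle or compact arc $J$, transverse to $\beta$, with $|J|:=\#(J\cap\beta)\ge1$. The endpoints of an arc lie off $\beta$ and are called **tips**. We use the following terms.

- The **strands** are the $|J|$ arcs into which $J$ cuts $\beta$.
- The **gaps** are the subarcs of $J$ between consecutive points of $J\cap\beta$.
- The **tails** are the two remaining subarcs of $J$, when $J$ is an arc.
- The **faces** are the surfaces obtained by cutting $\Sigma$ along $\beta$ and the gaps. We do not cut along the tails.

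The boundary of a face consists of *gap sides* and *$\beta$-sides*. In a face containing no tip, each $\beta$-side is one side of one strand. Define
$$\operatorname{ind}(v)=\chi(v)-\tfrac12\#\{\text{gap sides of }v\}.$$
Index is additive when faces are glued along gaps.

Call $J$ **taut** if no face has positive index and every tip lies in a face of negative index. A face of positive index is a bigon. By the bigon criterion [FM], a closed transversal is taut exactly when it is a curve with $i(J,\beta)=|J|$.

Let $J$ be taut. A face of index $0$ is a disc with two gap sides, and we call it a **rectangle**. The other faces are **singular**. A singular face is **plain** if it is a disc containing no tip.

A **band** is a maximal sequence of strands $b_1,\dots,b_m$ in which consecutive strands are the $\beta$-sides of a rectangle. No band closes up cyclically, because $\Sigma$ cut along $J$ has no annulus component. So the outer sides of $b_1$ and $b_m$ lie on singular faces, which *flank* the band. The two *ends* of a band are its two rows of $m$ consecutive endpoints on $J$.

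The **band graph** $\Gamma$ has the singular faces as vertices and the bands as edges. Plain vertices have valence at least $3$. The *length* of an edge is its number of strands, so $\Gamma$ has total length $|J|$.

Let $P\subset\Sigma\setminus\beta$ be finite. We say $P$ has **lag** at most $e$ if each $p\in P$ starts a path in $\Sigma\setminus\beta$ that reaches the interior of a singular face after meeting the gaps at most $e$ times. If $p$ lies on a gap, this counts as one meeting. We always stop such a path in the first singular face it enters. Lag $0$ means that $P$ lies in the interiors of singular faces.

In the next two lemmas, $J$ is taut and $P$ has lag at most $e$. We construct a transversal $J'$ disjoint from $J\cup P$. Cutting along $\beta$ and the gaps of both $J$ and $J'$ gives *pieces*, and every face of $J'$ is a union of pieces. If all pieces have index at most $0$, then so do all faces of $J'$, and a face containing a piece of negative index is singular.

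**Lemma 3.1.** *Let $C$ be one of the following:*

1. *an embedded cycle in $\Gamma$ whose vertices are plain;*
2. *a nonempty path in $\Gamma$ with distinct edges, whose interior vertices are plain, distinct, and different from its two end vertices. The end vertices may coincide.*

*Then there is a taut transversal $J'$, disjoint from $J\cup P$, that crosses each strand in the bands of $C$ once and crosses no other strand. It is closed in case 1. In case 2 it is an arc with tips in the end vertices. With respect to $J'$, the lag of $P$ is at most $e+1$. If $C$ is a path with one edge, the lag can be made at most $\max(e-1,0)$.*

*Proof.* Draw $J'$ along $C$. Each face of $J$ contains at most one new gap, and that gap joins two different $\beta$-sides of a disc. Both resulting pieces have at least two gap sides, so they have index at most $0$. If the face was singular, one of the pieces has negative index. In case 2 the end faces are not cut. Hence $J'$ is taut.

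A path as in the definition of lag visits at most $e+1$ faces in succession. It can be rerouted to cross at most one new gap in each and to end in a piece of negative index. This gives the bound $e+1$.

Now let $C$ be a path with one edge, so that only rectangles are cut. Draw each new gap so that every $p\in P$ inside that rectangle lies in the half through which its path leaves. Each path traverses at most $\max(e-1,0)$ rectangles completely, and it need not cross a new gap anywhere else. ∎

**Lemma 3.2.** *Let $J$ be an arc, and let $\tau$ be a tip, lying in the face $v$. Number $J\cap\beta$ as $1,2,\dots$ starting from $\tau$. Assume one of the following:*

1. *$v$ is a disc;*
2. *a strand leaves the point $1$ on one side of $J$ and returns at the point $j+1$ on the other side, where $j\ge1$.*

*Then there is a taut closed transversal $J'$, disjoint from $J\cup P$ and meeting $v$, with $|J'|<|J|$, for which $P$ has lag at most $e+1$. In case 2, $|J'|=j$.*

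*Proof.* We will choose a side $\gamma$ of a gap $[j,j+1]$, with $\gamma$ lying on $v$. Push the subarc $[1,j]$ slightly off $J$, to the side of $\gamma$. Join its ends by a new gap $\kappa$ in $v$ that avoids the tails. This defines $J'$. Each pushed gap cuts a thin rectangle off a face and leaves the index of the rest unchanged. It remains to choose $\gamma$ and $\kappa$ so that $\kappa$ splits $v$ into two pieces of index at most $0$.

In case 1, $v$ has at least three gap sides. Choose $\gamma$ not adjacent to the $\beta$-side on which the tail of $\tau$ starts. Then $\kappa$ joins two different $\beta$-sides of a disc, as required.

In case 2, follow the side of the given strand that starts next to the tail. Since $\Sigma$ is orientable, it arrives at a side $\gamma$ of $[j,j+1]$. Let $\kappa$ run along $\gamma$, back along the strand, and around the tail. It cuts off a piece of index $0$.

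So $J'$ is taut. Since the push is small, a path as in the definition of lag meets the pushed gaps at most $e$ times. At most one further crossing, of $\kappa$, takes it to a piece of negative index. ∎

## 4. States

Let a group $G$ act on a set $\Omega$, and let $I_G$ be the augmentation ideal of $\mathbb QG$. A function $\Omega\to\mathbb Q$ has **degree at most $d$** if its linear extension vanishes on $I_G^{d+1}\mathbb Q\Omega$. Pulling back along a map that is equivariant for a group homomorphism preserves this property.

For finite $P\subset\Sigma\setminus\beta$, let $X_P$ be the universal cover of $\Sigma\setminus P$, with deck group $G_P$. Let $J$ be a taut transversal whose tips, if any, belong to $P$. The preimage of $J\setminus P$ in $X_P$ consists of properly embedded lines, which we call *walls*. The components of its complement are *chambers*.

**Definition.** Let $n,d,e,k$ be nonnegative integers. A **state of type $(n,d,e,k)$** consists of:

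- a taut transversal $J$ with $|J|=n$;
- a finite set $P\subset\Sigma\setminus\beta$ that contains the tips and has lag at most $e$;
- a **nonconstant** function $z$ from the strands to $\mathbb Q$.

They must satisfy two conditions.

**(H)** The relative cycle $Z=\sum_bz(b)\hat b$ is zero in $H_1(\Sigma,J;V_k)$.

**(P)** There are a function $F$ of degree at most $d$ on the chambers and a lift $\tilde\beta\subset X_P$ of $\beta$ such that $F(C)=z(b)$ whenever $\tilde\beta$ runs through the chamber $C$ along a lift of the strand $b$.

The **size** of the state is $n$, and its **score** is
$$\Phi=k-2d-5e .$$
Since $z$ is nonconstant, **every state has size at least $2$**.

**Lemma 4.1 (integration).** *Let $J$ be taut, and let $P$ contain its tips and have lag at most $e$. Let $k,d\ge0$, and let $c:J\cap\beta\to\mathbb Q$ be a nonzero function such that:*

1. *$\sum_x\epsilon_xc(x)\hat x=0$ in $H_0(J;V_{k+1})$;*
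2. *some function $f$ of degree at most $d$ on the walls takes the value $c(x)$ on every wall that a fixed lift $\tilde\beta$ crosses over $x$.*

*Then there is a state of type $(|J|,d+1,e,k)$ on $J$.*

*Proof.* Taking augmentations in condition 1 gives $\sum\epsilon_xc(x)=0$. So there is a function $z$ on the strands that jumps by $\epsilon_xc(x)$ as $\beta$ passes $x$. It is nonconstant, and we may add a constant to it.

Put the base point in $J\cap\beta$. Let $u\in\pi$ be the class of $J$ if $J$ is closed, and let $u=1$ otherwise. Then $H_1(\widetilde\Sigma,\widetilde J;\mathbb Q)=I/\Lambda(u-1)$ and $H_0(\widetilde\Sigma,\widetilde J;\mathbb Q)=0$. By right exactness of the tensor product,
$$H_1(\Sigma,J;V_k)=I\big/\big((\beta-1)I+I^{k+1}+\Lambda(u-1)\big).$$
Let $\zeta\in I$ represent $Z$. Since $\partial Z=-\sum\epsilon_xc(x)\hat x$, condition 1 says that
$$\zeta\in(\beta-1)\Lambda+I^{k+1}+\Lambda(u-1).$$
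Now $(\beta-1)\Lambda=\mathbb Q(\beta-1)+(\beta-1)I$, and the constant function $1$ gives the class of $\beta-1$. So (H) holds after adding a suitable constant to $z$.

Since $X_P$ is simply connected, there is a function $F$ on chambers that jumps by $f$ across each wall. Choose its additive constant so that it agrees with $z$ along $\tilde\beta$. For a chamber $C$ and $h\in G_P$, let $\theta$ be the signed sum of the walls between $C$ and $hC$. Then $F(q(h-1)C)=f(q\theta)$ for all $q\in\mathbb QG_P$. This vanishes for $q\in I_{G_P}^{d+1}$, so $F$ has degree at most $d+1$. ∎

**Lemma 4.2.** *If $k\ge3$ and $u$ is a $k$-resonant curve not isotopic to $\beta$, then there is a state on $u$ of size $i(u,\beta)$ and score $k-4$.*

*Proof.* Put $u$ in minimal position with $\beta$. By Lemma 2.3, Lemma 4.1 applies with $P=\emptyset$ and $c=f=1$. It gives a state of type $(i(u,\beta),1,0,k-2)$. ∎

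Fix a state of type $(n,d,e,k)$. A strand $b$ is **active** if $z(b)\ne0$. A band is active if it contains an active strand. Let $W$ be the complement in $\Sigma$ of $J$ and the active strands. A component of $W$ is **anchored** if it contains a curve that is not $k$-resonant. The interior of a face, minus the tails, lies in one component of $W$. We call the face anchored if that component is.

**Lemma 4.3 (transfer).** *Let $k\ge3$. Let $J'$ be a taut transversal, disjoint from $J\cup P$, that crosses an active strand. Suppose $P$ has lag at most $e'$ with respect to $J'$.*

1. *If $J'$ is closed, it carries a state of type $(|J'|,d+1,e',k-1)$.*
2. *If $J'$ is an arc whose tips lie in anchored faces of $J$, it carries a state of type $(|J'|,d+1,e',k-3)$.*

*Proof.* For $x\in J'\cap\beta$, let $c(x)$ be the value of $z$ on the strand through $x$. Then $c\ne0$. Let $P'$ be $P$ together with the tips of $J'$. Its lag is still at most $e'$. Under $X_{P'}\to X_P$, each wall of $J'$ maps into a chamber of $J$. Pulling back $F$ gives condition 2 of Lemma 4.1.

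For condition 1, choose a cell structure on $\Sigma$ with $J\cup\beta$ as a subcomplex. By (H), $Z$ is the boundary of a cellular $2$-chain, modulo $J$. The coefficients of that chain form a flat section $y$ of the local system $V_k$ over $W$. This section jumps by $z(b)\hat x$ across a strand $b$ at $x$, with sign determined by the direction of crossing. So, up to one overall sign, $\sum\epsilon_xc(x)\hat x$ is the total change of $y$ along $J'$.

If $J'$ is closed, this change vanishes in $H_0(J';V_k)$.

On an anchored component of $W$, the section $y$ is fixed by a curve that is not $k$-resonant. By Lemma 2.2, $y$ vanishes there modulo $V^{k-2}$. So in case 2 the total change vanishes in $H_0(J';V_{k-2})$. In both cases Lemma 4.1 finishes the proof. ∎

## 5. Descent

**Proposition 5.1.** *If there is a state of size $n$ and score $\Phi\ge23$, then there is a state of size at most $2n/3$ and score at least $\Phi-23$.*

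In the lemmas below, $(J,P,z)$ is a state of type $(n,d,e,k)$ and score $\Phi$, with $k\ge3$. Note that $k\ge\Phi$.

**Lemma 5.2.** *Every face that is not a disc is anchored.*

*Proof.* Faces are $\pi_1$-injective in $\Sigma$, so such a face contains a curve $u$ disjoint from $J\cup\beta$. By Lemma 2.3, it suffices to show that $u$ is not isotopic to $\beta$.

Suppose $u$ and $\beta$ cobound an annulus. By tautness the annulus contains no gap. So each of the $n\ge2$ arcs of $J$ that enter it from $\beta$ is a tail. Hence $J$ is an arc, $n=2$, and the single gap has both ends on the other side of $\beta$.

A neighborhood of $\beta$ and this gap is a pair of pants. Its boundary curves are isotopic to $\beta$, $u_1$ and $u_2$, where $u_i$ is the union of the gap and the $i$-th strand. The $u_i$ are essential, by tautness.

Let $x_1,x_2$ be the crossings, and take $x_1$ as the base point. Since $z$ is nonconstant, (H) implies $\hat x_2=\hat x_1$ in $H_0(J;V_k)=V_k$. Following either strand from $x_1$ to $x_2$ shows that $1\cdot(u_i-1)\in V^k$, for a suitable orientation of $u_i$. So both $u_i$ are $k$-resonant, and by Lemma 2.3 both are isotopic to $\beta$. But the three essential boundary curves of an embedded pair of pants cannot all be isotopic. ∎

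**Lemma 5.3.** *If a tip lies in a face that is not anchored, then there is a state on a closed transversal, of size at most $n$ and score at least $\Phi-8$. If hypothesis 2 of Lemma 3.2 holds at this tip, the size can be taken to be $j$.*

*Proof.* The face is a disc by Lemma 5.2. Take $J'$ from Lemma 3.2. If $J'$ crosses an active strand, Lemma 4.3 gives a state of type $(|J'|,d+1,e+1,k-1)$. Otherwise $J'$ lies in a component of $W$ that is not anchored. Then $J'$ is $k$-resonant, and Lemma 4.2 applies. ∎

Call the state **concentrated** if all active strands lie in one band, this band has more than $2n/3$ strands, and its flanking faces are anchored.

**Lemma 5.4.** *Suppose every tip lies in an anchored face, which is automatic if $J$ is closed. Then the state is concentrated, or there is a state of size at most $2n/3$ and score at least $\Phi-10$.*

*Proof.* By Lemma 5.2 and the hypothesis, all non-anchored vertices of $\Gamma$ are plain. If an inactive band has one anchored flanking face, then both are anchored. Delete all such bands from $\Gamma$. Then identify all anchored vertices, if there are any, to one vertex $*$. In the resulting graph $\bar\Gamma$, every edge at $*$ is active and every other vertex has valence at least $3$. The graph has at least one edge, since $z\neq0$.

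*Case 1: $\bar\Gamma$ has an embedded cycle of length at most $2n/3$.* Apply Lemma 3.1 to get a transversal $J'$.

If the cycle contains $*$, then $J'$ is an arc with tips in anchored faces, and it crosses an active strand. Lemma 4.3 gives a state of type $(|J'|,d+1,e+1,k-3)$, which has score $\Phi-10$.

Otherwise $J'$ is closed and meets a non-anchored face. So it crosses an active strand or is $k$-resonant, and Lemma 4.3 or Lemma 4.2 applies.

*Case 2: there is no such cycle.* Then the first Betti number of $\bar\Gamma$ is at most $1$. Indeed, the three nonzero elements of a plane in $H_1(\bar\Gamma;\mathbb F_2)$ would have total length at most $2n$, so one would contain a cycle of length at most $2n/3$.

A component not containing $*$ would have Betti number at least $2$. So $\bar\Gamma$ is connected and contains $*$. Let $q\ge1$ be the valence of $*$, and let $p$ be the number of other vertices. The Betti number is at least $(3p+q)/2-p=(p+q)/2$. This leaves two possibilities.

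If $(p,q)=(0,2)$, then $\bar\Gamma$ is a single loop at $*$, and the state is concentrated.

If $(p,q)=(1,1)$, the other vertex is a plain face with exactly three $\beta$-sides. Two of them belong to one band $B$, and the third belongs to another band. The first two are adjacent to a common gap side $\gamma$. The oriented boundary of $\Sigma$ cut along $J$ runs across the two ends of $B$ in opposite directions. Therefore $\gamma$ both follows and precedes the same end of $B$, and together they form a whole boundary circle. This circle contains no tail, so $J$ is closed and $B$ has $n$ strands. That leaves no strands for the other band, a contradiction. ∎

Now consider a concentrated state, with active band $b_1,\dots,b_m$. Since $2m>n$, the two ends of the band lie on opposite sides of $J$. By orientability, the band preserves the order of points along $J$. So we can number $J\cap\beta$ consecutively, modulo $n$ if $J$ is closed, in such a way that
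$$b_i\text{ leaves the point }i\text{ on the positive side and returns at }i+s\text{ on the negative side.}$$
Here $s\ne0$, since otherwise $b_1$ would be all of $\beta$. After reversing the numbering if necessary, $1\le s\le n/2<m$. If $J$ is an arc, then $s\le n-m<n/3$.

**Lemma 5.5.** *Suppose the state is concentrated and $\Phi\ge10$. Put $\Phi'=\Phi$ if $e\ge1$, and $\Phi'=\Phi-5$ if $e=0$. Then one of the following exists:*

1. *a state of size at most $2n/3$ and score at least $\Phi'-10$;*
2. *a concentrated state on an arc, of type $(m,d+1,\max(e-1,0),k-3)$ and hence of score $\Phi'$.*

*Proof.* Apply Lemmas 3.1 and 4.3 to the one-edge path given by the active band. This gives a state of the stated type on an arc $J'$, which meets $b_i$ in a point $y_i$.

For $1\le i\le m-s$, a strand of $J'$ leaves $y_i$ on one side and returns at $y_{i+s}$ on the other. Taking $i=1$ and $i=m-s$, we see that hypothesis 2 of Lemma 3.2 holds at both tips, with $j=s\le n/2$. If some tip lies in a face that is not anchored for the new state, apply Lemma 5.3. Otherwise apply Lemma 5.4. ∎

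**Lemma 5.6 (unwinding a spiral).** *Suppose the state is concentrated, $J$ is an arc, $e=0$ and $\Phi\ge10$. Then there is a state of size $s<n/3$ and score at least $\Phi-10$.*

*Proof.* **The new transversal.** Discard all of $J$ except the gaps $[1,2],\dots,[s,s+1]$. Slide the endpoint $s+1$ of the last gap back along the outer side of $b_1$ to the point $1$, staying very close to $\beta$. This gives a closed transversal $a$ that crosses $\beta$ at $1,\dots,s$. Up to the sliding isotopy, its faces are unions of faces of $J$, so it is taut.

Choose $r\in\{1,\dots,s\}$ with $r\equiv m\pmod s$. Let $P'$ consist of $P$ and the midpoints of $[r,r+1]$ and $[s,s+1]$. Then $P'$ has lag at most $1$ with respect to $a$, for the following reasons.

- The points of $P$ remain inside singular faces.
- The negative side of $[s,s+1]$ lies on the face flanking $b_1$.
- From the midpoint of $[r,r+1]$, follow the rectangles of the band across the gaps $[r+s,r+s+1],\dots,[m,m+1]$. All of these have been discarded, and the path reaches the face flanking $b_m$.

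**The new coefficients.** For $1\le j\le s$, let $\ell_j$ be the number of $i\in\{1,\dots,m\}$ congruent to $j$ modulo $s$. It is constant for $j\le r$ and constant for $j>r$. Put
$$p_j(t)=\sum_{i=0}^{\ell_j-1}z(b_{j+is})\,t^i .$$
These polynomials are not all zero. Let $(t-1)^\mu$ be the largest power of $t-1$ dividing all of them. Write $p_j=(t-1)^\mu p_j^*$ and put $c(j)=p_j^*(1)$. Then $c$ is a nonzero function on $a\cap\beta$.

**The degree falls by $\mu$.** Since $e=0$, the set $P$ misses the subarc $K=[1,m+s]$ of $J$ and all rectangles. Fix a lift $\widetilde K\subset X_P$ of $K$. There are then $\tilde a\in G_P$ and a chamber $C$ with the following property. For every $h\in G_P$, the lifts of $b_1,\dots,b_m$ that start on $h\widetilde K$ lie in $hC$ and end on $h\tilde a\widetilde K$.

Put $\varphi(h)=F(hC)$ and extend linearly. If $\tilde\beta$ meets $h\widetilde K$ over the point $j\le s$, then (P) gives
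$$z(b_{j+is})=\varphi(h\tilde a^i)\qquad(0\le i<\ell_j).$$

Let $E_\ell$ be the space of rational polynomials of degree less than $\ell$ that are divisible by $(t-1)^\mu$. Give it the standard inner product on coefficients. On $E_\ell$, the functional $(t-1)^\mu p^*\mapsto p^*(1)$ is the inner product with some $q_\ell\in E_\ell$. Since $p_j\in E_{\ell_j}$, for $h$ as above we get
$$c(j)=\langle p_j,q_{\ell_j}\rangle=\varphi\big(h\,q_{\ell_j}(\tilde a)\big).\tag{2}$$
Now $q_\ell(\tilde a)\in I_{G_P}^{\mu}$, while $\varphi$ vanishes on $I_{G_P}^{d+1}$. Since $c\ne0$, we have $\mu\le d$. Moreover $h\mapsto\varphi(h\,q_\ell(\tilde a))$ has degree at most $d-\mu$.

Each wall of $a$ in $X_{P'}$ contains a lift of exactly one of the subarcs $[1,r]$ and $[r+1,s]$, the second being absent if $r=s$. This lift is unique, and it maps into a unique $h\widetilde K\subset X_P$. Assign to the wall the value $\varphi(h\,q_\ell(\tilde a))$, where $\ell$ is the common value of $\ell_j$ on that subarc. By (2), this verifies condition 2 of Lemma 4.1 with degree $d-\mu$.

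**The homological condition.** Take the point $1$ as base point, and let $a\in\pi$ be the loop that follows $b_1$ and returns along $J$. Let $v_j\in V$ be the class of the chain $\hat x$ of the point $x=j$ in $H_0(J;V)=V$. The point $j+is$ then has class $v_ja^i$, for $0\le i\le\ell_j$. As $z$ vanishes outside the band, the class of $\partial Z$ is
$$\sum_{j=1}^s\epsilon_jv_j\,p_j(a)(a-1)=y\,(a-1)^{\mu+1},\qquad\text{where } y=\sum_{j=1}^s\epsilon_jv_j\,p_j^*(a).$$
By (H), this lies in $V^k$. Applying Lemma 2.2 $\mu$ times gives $y(a-1)\in V^{k-2\mu}$. Note that $k-2\mu\ge k-2d=\Phi$.

If $a$ is $(k-2\mu)$-resonant, Lemma 4.2 gives a state of size $s$ and score at least $\Phi-4$.

Otherwise $y\in V^{k-2\mu-2}$ by Lemma 2.2. The image of $y$ in $H_0(a;V)=V/V(a-1)$ is $\sum_j\epsilon_jc(j)v_j$. So Lemma 4.1 gives a state of type
$$(s,\ d-\mu+1,\ 1,\ k-2\mu-3).$$
Its score is $k-2d-10=\Phi-10$. ∎

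*Proof of Proposition 5.1.* By Lemma 5.3, there is a state of size at most $n$ and score at least $\Phi-8$ in which every tip lies in an anchored face. By Lemma 5.4, we are done unless it is concentrated. By Lemma 5.5, we are then done unless we obtain a concentrated state on an arc, of size at most $n$ and score at least $\Phi-13\ge10$.

While the parameter $e$ of this state is positive, apply Lemma 5.5 again. Each application either finishes the proof, or lowers $e$ without changing the score or increasing the size. When $e=0$, apply Lemma 5.6. ∎

## 6. The lower bounds

*Proof of the lower bound in Theorem C.* For some $h\in\pi$ we have $h\alpha h^{-1}\beta^{-1}\in\gamma_m\subset1+I^m$. Hence $h\alpha-\beta h\in I^m$, and so $h(\alpha-1)\in V^m$. Thus $\alpha$ is $m$-resonant.

Lemma 4.2 gives a state of size $i(\alpha,\beta)$ and score $m-4$. We can apply Proposition 5.1 to it $t=\lfloor(m-4)/23\rfloor$ times. Every state has size at least $2$, so $(2/3)^t\,i(\alpha,\beta)\ge2$. ∎

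*Proof of Theorem A.* We use [FLM, Proposition 2.7]: if $f$ is pseudo-Anosov and $i(c,f(c))\ge n\ge3$ for every curve $c$, then $\lambda(f)>n/2$.

Let $f\in\mathcal N_k$ be pseudo-Anosov, and put $t=\lfloor(k-3)/23\rfloor$. The first inequality is trivial if $t\le0$, so assume $t\ge1$. For every curve $c$, the curves $c$ and $f(c)$ are non-isotopic and conjugate in $\pi/\gamma_{k+1}$. By Theorem C, $i(c,f(c))\ge2(3/2)^t\ge3$. Hence $\lambda(f)>(3/2)^t$.

If $k\ge26$, then $k\le23t+25\le48t$, so $t\log(3/2)>k/127$. If $k\le25$, then $L(k,g)>0.197>k/127$ by [FLM, Theorem 1.1]. ∎

## 7. The upper bounds

Write $T_c$ for the Dehn twist about $c$, and $[x,y]=xyx^{-1}y^{-1}$. We use four standard facts.

**(F1)** Twists about separating curves lie in $\mathcal N_2$ [J], and $[\mathcal N_p,\mathcal N_q]\subset\mathcal N_{p+q}$ [An].

**(F2)** For curves $a,b,c$, we have $\big|\,i(T_a^nb,c)-|n|\,i(a,b)\,i(a,c)\big|\le i(b,c)$ [FM, Proposition 3.4].

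**(F3)** For curves crossing $a$, the annular projection distance $\operatorname{dist}_a$ satisfies the triangle inequality and is at most $1$ on disjoint curves. Also $\operatorname{dist}_a(b,T_a^nb)\ge|n|-2$ [MM, §2.4].

**(F4)** Let $A,B$ be multicurves that together fill $\Sigma$, and let $\nu$ be the operator norm of their intersection matrix. Thurston's construction gives a representation of $\langle T_A,T_B\rangle$ in $\operatorname{PSL}_2(\mathbb R)$ with
$$T_A\mapsto\begin{pmatrix}1&\nu\\0&1\end{pmatrix},\qquad T_B\mapsto\begin{pmatrix}1&0\\-\nu&1\end{pmatrix}.$$
Elements with hyperbolic image are pseudo-Anosov, with dilatation equal to the spectral radius [T, §6]. The commutator $[T_A,T_B]$ has trace $2+\nu^4$, so it is pseudo-Anosov with dilatation less than $2+\nu^4$.

**A filling chain.** The following is a variant of a configuration in [FLM]. View $\Sigma$ as the double cover of the sphere branched at $0,1,\dots,2g,\infty$. Consider the circles of radius $3/2$ centered at $2i$, for $0\le i\le g$. For $0<i<g$, the $i$-th circle encloses three branch points, so its preimage is a separating curve $c_i$. For $i=0$ and $i=g$, the preimage consists of two parallel copies of a curve $c_i$.

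Every bigon formed by two of the circles contains a branch point, so the preimages are pairwise in minimal position. Every region of the complement of all the circles is a disc with exactly one branch point. Hence $c_0,\dots,c_g$ fill $\Sigma$, and
$$0<i(c_i,c_{i+1})\le4,\qquad i(c_i,c_j)=0\ \text{ for }|i-j|\ge2.$$

*Proof of Theorem B.* Put $\ell=\lceil k/2\rceil$, so that $g\ge\ell+1$. Choose
$$0=t_0<t_1<\dots<t_q=g\qquad\text{with}\qquad \ell+1\le t_{j+1}-t_j\le2\ell+1 .$$
Let $A$ consist of the curves $c_{t_j}$ with $j$ even, and $B_0$ of those with $j$ odd.

The curves from $c_{t_j}$ to $c_{t_{j+1}}$ form a *block*. List the curves of a block in order as $d_0,d_1,\dots,d_{r+1}$, with $d_0\in A$ and $d_{r+1}\in B_0$. Then $\ell\le r\le k+1$. Put
$$x_i=T_{d_i}^6\in\mathcal N_2\quad(1\le i\le r),\qquad w=x_1x_2\cdots x_r .$$
The elements $w$ of different blocks commute. Let $\Psi$ be their product and put $B=\Psi(B_0)$. We show that $[T_A,T_B]$ is the required mapping class.

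*Intersection numbers.* Fix a block. Let $w'$ be the element of the other block containing $d_{r+1}$, or $w'=1$ if there is none. It fixes $d_0,\dots,d_r$. Define
$$\delta_{r+1}=w'(d_{r+1}),\qquad\delta_i=x_i(\delta_{i+1})\quad(1\le i\le r).$$
Then $\delta_1=\Psi(d_{r+1})\in B$. By downward induction and (F2), the curve $\delta_i$ is disjoint from $d_0,\dots,d_{i-2}$, and
$$0<i(\delta_i,d_{i-1})\le4\cdot24^{\,r+1-i}.$$
If $a\in A$ and $b\in B_0$ are not in a common block, then $a$ and $\Psi(b)$ are disjoint. So each row and each column of the intersection matrix of $A$ and $B$ has at most two nonzero entries. Hence $\nu\le8\cdot24^{k+1}$.

*Depth in the filtration.* Put $y_i=T_{\delta_i}$ and $v_i=y_iy_{i+1}^{-1}=[x_i,y_{i+1}]$. Then $v_r\in\mathcal N_2$. For $i<r$, the element $x_i$ commutes with $y_{i+2}$, so
$$v_i=[x_i,v_{i+1}y_{i+2}]=[x_i,v_{i+1}].$$
By (F1), $v_1\in\mathcal N_{2r}\subset\mathcal N_k$. Since $T_{d_0}$ commutes with $y_2$, it commutes with $y_1=v_1y_2$ modulo $\mathcal N_k$. Thus every twist in $T_A$ commutes with every twist in $T_B$ modulo $\mathcal N_k$. Therefore $[T_A,T_B]\in\mathcal N_k$.

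*Filling.* Suppose a curve $\eta$ is disjoint from $A\cup B$. In any block, it is disjoint from $d_0$ and $\delta_1$. Assume inductively that it is disjoint from $d_{i-1}$ and $\delta_i$, where $i\le r$. If $\eta$ crossed $d_i$, then
$$\delta_{i+1},\quad d_{i-1},\quad\eta,\quad\delta_i=T_{d_i}^6(\delta_{i+1})$$
would all cross $d_i$, with consecutive terms disjoint. This would give $\operatorname{dist}_{d_i}(\delta_{i+1},\delta_i)\le3$, contradicting (F3). So $\eta$ is disjoint from $d_i$, and hence also from $\delta_{i+1}=x_i^{-1}(\delta_i)$.

It follows that $\eta$ is disjoint from the interior curves of every block. Then $\Psi$ fixes $\eta$, so $\eta$ is disjoint from $B_0$ as well. This contradicts the fact that $c_0,\dots,c_g$ fill.

By (F4), $[T_A,T_B]$ is pseudo-Anosov, and
$$L(k,g)<\log\big(2+8^4\cdot24^{4(k+1)}\big)<13k+22 .$$
The remaining inequalities follow from this and Theorem A. ∎

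*Proof of the last statement of Theorem C.* Take $k=m-1$ in the construction above. In any block, let $\alpha=d_0$ and $\beta=y_1(d_0)=v_1(d_0)$. Since $v_1\in\mathcal N_{m-1}$, these curves are conjugate in $\pi/\gamma_m$. By (F2),
$$0<i(\alpha,\beta)=i(d_0,\delta_1)^2\le16\cdot24^{2m}.\qquad∎$$
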